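\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OG}{\mathcal{O}_{\Gamma}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cr}{C_r^\ast}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title{$K$-groups and Cuntz-Krieger-Pimsner Algebras \\ Associated with \\ Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
{\footnotesize We compute the $K$-groups and the unit class of
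$C(\partial\Gamma)\rtimes_r\Gamma$ for every non-elementary hyperbolic group
$\Gamma$, with or without torsion. The answer is given by a symmetric integer
matrix, and it solves the extension problems in the Gysin sequence of Emerson and
Meyer. In particular, the torsion subgroup of $K_1$ always has the form
$B\oplus B$. The crossed product is a Cuntz-Krieger-Pimsner algebra over a
finite-dimensional algebra if and only if $K_1(\Cr(\Gamma))$ is torsion-free.
This determines how far Okayasu's theorem on amalgamated free products extends.
Conversely, once a free summand of large rank is added to both $K$-groups, every
finitely generated invariant with equal ranks and doubled torsion in $K_1$ is
realized by a hyperbolic group, with any prescribed unit class. The free summand
cannot always be omitted.}
\end{abstract}

\section{Introduction}

In \cite{spi}, Spielberg obtained Cuntz-Krieger algebras from boundary actions of
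free products of cyclic groups. Okayasu \cite{oka} extended this to amalgamated
free products $\Gamma=\ast_HG_i$, where $H$ is finite and each $G_i$ is finite or
$\Z\times H$. He proved that
$$\OG=C(\partial\Gamma)\rtimes_r\Gamma$$
is the Cuntz-Krieger-Pimsner algebra of a bimodule over a finite-dimensional
algebra, and he expressed its $K$-groups as the cokernel and the kernel of an
integer matrix built from characters of $H$. More general actions on trees were
treated by Robertson \cite{rob}, by Brownlowe, Mundey, Pask, Spielberg and Thomas
\cite{bmpst}, and by Mundey and Rennie \cite{mr}. For Fuchsian groups, see
Anantharaman-Delaroche \cite{ana2}.

For an arbitrary hyperbolic group, the main tool is the Gysin sequence of Emerson
and Meyer \cite{em}. It gives the order of the unit class when $\Gamma$ is
torsion-free, but it describes $K_\ast(\OG)$ only up to extensions. Geffen and
Kranz \cite{gk} computed the $K$-groups for closed orientable hyperbolic
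$3$-manifolds with torsion-free homology, and used field coefficients in the
presence of torsion (see also Mesland and \c{S}eng\"un \cite{mse}). Ulsnaes
\cite{uls} computed them for locally symmetric spaces with torsion-free
cohomology. There is also the question of which algebras occur. For general
actions on compact spaces, see the recent work of Curda, Hua and Slutsky
\cite{chs}. Our purpose is to extend Okayasu's description to all non-elementary
hyperbolic groups, and to study this question for the action on $\partial\Gamma$.

First we compute the $K$-groups. We attach to $\Gamma$ a symmetric integer matrix
$M_\Gamma$, made from a presentation of $K_0(\Cr(\Gamma))$ and the irreducible
representations of the finite subgroups. Write
$K_1(\Cr(\Gamma))\simeq\Z^b\oplus B$ with $B$ finite. Theorem \ref{main} states
that
$$K_0(\OG)\simeq\Coker M_\Gamma\oplus\Z^b,\qquad
K_1(\OG)\simeq\Ker M_\Gamma\oplus\Z^b\oplus B\oplus B,$$
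and it locates the unit class. The summand $B\oplus B$ gives an obstruction which
does not follow from exactness of the Gysin sequence. For torsion-free groups we
obtain a complete isomorphism invariant of $\OG$ in terms of the classifying
space.

Next we show that $\OG$ is a Cuntz-Krieger-Pimsner algebra over a
finite-dimensional algebra exactly when $B=0$, and that it is then an ordinary
Cuntz-Krieger algebra (Theorem \ref{ckp}). Simplicity is not assumed. The
condition holds for all the groups in \cite{oka}, and also for groups whose
boundaries have arbitrarily large dimension. Our isomorphisms come from
classification theory, so they do not provide explicit generators as in
\cite{oka}.

Finally we prove a converse (Theorem \ref{range}). The formula shows that the two
$K$-groups are finitely generated of equal rank, and that $\Tor K_1$ is a direct
double. We prove that, up to a free summand of large rank, nothing else is true in
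general. Thus every finite abelian group occurs as $\Tor K_0(\OG)$, and the unit
can lie in any position. The free summand is needed, because the Cuntz-Krieger
algebra with $(K_0,[1],K_1)=(\Z,1,\Z)$ is not of the form $\OG$. We do not
determine the exact list in small ranks.

Our computation rests on the description of the equivariant Euler class in
\cite{em}, which is related to earlier work of L\"uck and Rosenberg \cite{lr}.
The new step is to use this class as a morphism in $KK$-theory and to identify
its mapping cone.

\section{Preliminaries}

We start with the algebras. Let $A$ be a finite-dimensional $C^\ast$-algebra, and
let $X$ be a full Hilbert $A$-bimodule with a finite basis and an injective unital
left action. We call the algebra $\mathcal{O}_X$ of \cite{pim2} a
{\it Cuntz-Krieger-Pimsner algebra over $A$}. The exact sequence of \cite{pim2}
embeds $K_1(\mathcal{O}_X)$ in $K_0(A)$, so $K_1(\mathcal{O}_X)$ is torsion-free.
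Every Cuntz-Krieger algebra is of this kind, with $A$ commutative. A
{\it Kirchberg algebra} is a separable, nuclear, simple and purely infinite
$C^\ast$-algebra. UCT stands for the universal coefficient theorem of \cite{rsc}.

\begin{theorem}[{\cite{phi}, \cite{ror}; see also \cite[Section 3]{mm}}]\label{kp}
Unital Kirchberg algebras satisfying the UCT are classified by $(K_0,[1],K_1)$
(Kirchberg and Phillips). Such an algebra is a Cuntz-Krieger algebra if its
$K$-groups are finitely generated of equal rank and $K_1$ is torsion-free.
\end{theorem}

Now let $\Gamma$ be a non-elementary hyperbolic group. We use the following facts
from \cite{gro}, \cite{gph}. The space $\partial\Gamma$ has no isolated points,
and $\Gamma$ acts properly on the space of triples of distinct points. Hence the
kernel $F$ of the action on $\partial\Gamma$ is a finite normal subgroup. An
element $h$ of infinite order has two fixed points $h^\pm$, and $h^n\to h^+$
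uniformly on compact subsets of $\partial\Gamma\setminus\{h^-\}$. The pairs
$(h^+,h^-)$ are dense in $\partial\Gamma\times\partial\Gamma$. An amalgamated free
product of two hyperbolic groups over a finite subgroup is hyperbolic. The
boundary action is amenable \cite{ada}, so $\OG$ is nuclear and satisfies the UCT
\cite{tu}.

\begin{theorem}[\cite{my}, \cite{laf}]\label{bc}
For a hyperbolic group $\Gamma$ and a separable $\Gamma$-$C^\ast$-algebra $A$, the
assembly map $K^{\rm top}_\ast(\Gamma,A)\to K_\ast(A\rtimes_r\Gamma)$ is an
isomorphism.
\end{theorem}

Let $Z$ be the barycentric subdivision of a Rips complex of $\Gamma/F$ with large
parameter, and put $\overline{Z}=Z\cup\partial\Gamma$. The action of $\Gamma$ on
$Z$ is proper and cocompact, and it preserves the natural colouring of the
vertices. The group $F$ acts trivially on $\overline{Z}$. Both $Z$ and
$\overline{Z}$ are $H$-equivariantly contractible for each finite subgroup $H$
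(\cite{ms}, \cite{rs}; see \cite[Section 2]{em}). In particular $Z$ is a universal
proper $\Gamma$-space, and $K_\ast(\Cr(\Gamma))$ is finitely generated by Theorem
\ref{bc}.

For a simplex $\sigma$ with stabilizer $\Gamma_\sigma$, restriction to the orbit
of its barycentre represents $C_0(Z)$ by compact operators on
$l^2(\Gamma/\Gamma_\sigma)$. This defines
$[\xi_\sigma]\in KK^\Gamma(C_0(Z),\C)$. Let $\iota:C_0(Z)\to C(\overline{Z})$ and
$\upsilon:\C\to C(\overline{Z})$ be the inclusions. We write Kasparov products as
compositions, from right to left.

\begin{theorem}[\cite{em}]\label{euler}
The map $\upsilon$ induces an isomorphism on $K_\ast^{\rm top}(\Gamma,\cdot)$, and
$$[\iota]=\sum_{\sigma}(-1)^{\dim\sigma}[\upsilon]\circ[\xi_\sigma]
\quad\mbox{in}\quad KK^\Gamma(C_0(Z),C(\overline{Z})),$$
where $\sigma$ runs over representatives of the orbits of simplices.
\end{theorem}

The equality is not displayed in this form in \cite{em}, so we explain how to read
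it off. Let $p_Z^\ast:KK^\Gamma(A,A')\to RKK^\Gamma(Z;A,A')$ be the inflation map,
and let $\Delta_Z$ be the class of restriction to the diagonal. By
\cite[Section 3]{em}, the map $p_Z^\ast$ is bijective for $A=C_0(Z)$, and
$$p_Z^\ast({\rm Eul}_Z)=\Delta_Z=(p_Z^\ast[\upsilon])^{-1}\circ p_Z^\ast[\iota].$$
Hence $[\iota]=[\upsilon]\circ{\rm Eul}_Z$. The combinatorial formula
${\rm Eul}_Z=\sum_\sigma(-1)^{\dim\sigma}[\xi_\sigma]$ is proved in \cite{em}. It
is also the case of the identity map in \cite[Section 3.1]{em2}.

We also need Pimsner's sequence for groups acting on trees.

\begin{theorem}[\cite{pim}]\label{tree}
Let $G$ be the fundamental group of a finite graph of countable groups, with
vertex groups $G_v$ and finite edge groups $G_e$. There is an exact sequence
\begin{multline*}
0\to\bigoplus_vK_1(\Cr(G_v))\to K_1(\Cr(G))\to\bigoplus_eK_0(\Cr(G_e))\\
\stackrel{d}{\longrightarrow}\bigoplus_vK_0(\Cr(G_v))\to K_0(\Cr(G))\to0,
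\end{multline*}
where $d$ is the difference of the maps given by the two ends of each edge.
\end{theorem}

We close with some notation. For elements of an abelian group $L$, we put
$x^2=x\otimes x$ and $x\odot y=x\otimes y+y\otimes x$ in $L\otimes L$. If $L$ is
free of finite rank and $\eps\in L\otimes L$ is symmetric, $\Coker\eps$ denotes
the quotient of $L$ by the columns of the matrix of $\eps$. It does not depend on
the basis. For a finite group $H$ and $\pi\in\widehat{H}$, let $p_\pi\in\C[H]$ be a
minimal projection belonging to $\pi$. We identify $K_0(\Cr(H))$ with the
representation ring $R(H)$ by $[p_\pi]=\pi$. Inclusions of groups then act by
induction, and $[1]$ is the regular representation. We set
$$\eps(H)=\sum_{\pi\in\widehat{H}}[p_\pi]^2,$$
and we keep this symbol for the image in any group containing $H$.

\section{A motivating example}

Let $\Gamma=G\ast_HG'$, where $G=G'=\mathfrak{S}_4$ and $H=\mathfrak{S}_3$.
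Okayasu \cite[Section 7]{oka} found $K_0(\OG)\simeq\Z\oplus\Z/4$ and
$K_1(\OG)\simeq\Z$ from the fixed-point algebra of a gauge action. His method uses
the tree. We show how the same groups can be recovered from finite subgroups.

Let $x,y,z\in R(G)$ be induced from the trivial, the sign and the two-dimensional
representation of $H$. The irreducible representations of $G$ are two
three-dimensional ones $d$ and $e$, together with $x-d$, $y-e$ and $z-d-e$. By
Theorem \ref{tree}, $K_0(\Cr(\Gamma))$ is free with basis $x,y,z,d,e,d',e'$.
Completing squares, we get
\begin{eqnarray*}
\lefteqn{\eps(G)+\eps(G')-\eps(H)}\\
&=&(x-d-d')^2+(y-e-e')^2+(z-d-e-d'-e')^2\\
&&+\,d^2+e^2+d'^2+e'^2-d\odot d'-e\odot e'-(d+e)\odot(d'+e').
\end{eqnarray*}
In a suitable basis, the matrix of this tensor is therefore
$$1_3\oplus\begin{pmatrix}1_2&-N\\-N&1_2\end{pmatrix},\qquad
N=\begin{pmatrix}2&1\\1&2\end{pmatrix}.$$
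All entries of $N^2-1$ are equal to $4$. So the cokernel is $\Z\oplus\Z/4$ and the
kernel is $\Z$, which are the $K$-groups of $\OG$.

The tensor above is an alternating sum over the two vertices and the edge of the
quotient of the tree. Such a sum can be formed for a complex of any dimension.

\section{Construction of a matrix $M_\Gamma$}

Let $\Gamma$ be a hyperbolic group, possibly elementary. Choose a cocompact
$\Gamma$-CW-complex $Y$ which is a universal proper $\Gamma$-space, and put
$$\eps(\Gamma)=\sum_\sigma(-1)^{\dim\sigma}\eps(\Gamma_\sigma)
\in K_0(\Cr(\Gamma))\otimes K_0(\Cr(\Gamma)),$$
where $\sigma$ runs over the orbits of cells. This does not depend on $Y$. Indeed,
conjugate subgroups give the same tensor. The signed number of orbits with
stabilizer conjugate to $H$ is the Euler characteristic of the pair
$(Y^H,\bigcup_{H'\supsetneq H}Y^{H'})$ modulo the normalizer of $H$, and this is a
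$\Gamma$-homotopy invariant.

\begin{definition}\label{matrix}
Choose an exact sequence
$$0\to\Z^m\stackrel{R}{\longrightarrow}\Z^n\to K_0(\Cr(\Gamma))\to0,$$
and let $x_1,\ldots,x_n$ be the images of the basis vectors. Choose a symmetric
integer matrix $E$ with $\eps(\Gamma)=\sum_{k,l}E_{kl}\,x_k\otimes x_l$. We set
$$M_\Gamma=\begin{pmatrix}E&R\\R^t&0\end{pmatrix}:\Z^n\oplus\Z^m\to\Z^n\oplus\Z^m.$$
\end{definition}

For example, one may take $E=\sum_{\sigma,\pi}(-1)^{\dim\sigma}v_\pi v_\pi^t$,
where $v_\pi\in\Z^n$ represents $[p_\pi]$. Our results hold for all choices. If
$K_0(\Cr(\Gamma))$ is free, we can take $m=0$ and $M_\Gamma=E$.

The next lemma will allow us to prescribe $\eps(\Gamma)$.

\begin{lemma}\label{move}
Let $H$ be a finite subgroup of $\Gamma$, and put $k=|\widehat{H}|$. Let $\Lambda$
be a hyperbolic group with a finite classifying complex of dimension at most two.
Then $\Gamma'=\Gamma\ast_H(H\times\Lambda)$ is hyperbolic, and
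\begin{eqnarray*}
K_0(\Cr(\Gamma'))&\simeq&K_0(\Cr(\Gamma))\oplus H_2(\Lambda)^k,\\
K_1(\Cr(\Gamma'))&\simeq&K_1(\Cr(\Gamma))\oplus H_1(\Lambda)^k,\\
\eps(\Gamma')&=&\eps(\Gamma)+(\chi(\Lambda)-1)\,\eps(H).
\end{eqnarray*}
The first summands are embedded by the inclusion $\Gamma\subset\Gamma'$.
\end{lemma}
{\it Proof.}
By Theorem \ref{bc} and the assumption on the dimension,
$K_0(\Cr(\Lambda))\simeq\Z[1]\oplus H_2(\Lambda)$ and
$K_1(\Cr(\Lambda))\simeq H_1(\Lambda)$. The $K$-groups for $H\times\Lambda$ are
obtained by tensoring with $R(H)\simeq\Z^k$. So the inclusion of $H$ in
$H\times\Lambda$ is split injective on $K_0$, and Theorem \ref{tree} gives the
first two formulae.

Let $Y'$ be the universal cover of the classifying complex of $\Lambda$, with
trivial action of $H$. Join the $\Gamma'$-complexes induced from $Y$ and $Y'$ by
one orbit of edges $\Gamma'/H\times[0,1]$, attached at $H$-fixed vertices. In the
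resulting complex, the fixed set of a finite subgroup is a non-empty tree of
contractible spaces. Hence this is a universal proper $\Gamma'$-space, and counting
its cells gives the last formula. \hfill $\Box$

\section{$K$-theory for $\OG$}

In this section and the next, $\Gamma$ is a non-elementary hyperbolic group. Put
$J=C_0(Z)\rtimes_r\Gamma$ and $\T=C(\overline{Z})\rtimes_r\Gamma$. By amenability
of the boundary action, we have an extension
$$0\to J\stackrel{j}{\longrightarrow}\T\to\OG\to0.\eqno(1)$$
The skeleta of $Z$ give a finite composition series of $J$, with subquotients
Morita equivalent to
$C_0(\mathbb{R}^{\dim\sigma})\otimes\Cr(\Gamma_\sigma)$. Hence $K_\ast(J)$ is
finitely generated, and all three algebras are nuclear and satisfy the UCT. By
Theorems \ref{bc} and \ref{euler}, the inclusion $\Cr(\Gamma)\subset\T$ induces an
isomorphism in $K$-theory, which we use as an identification.

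For $\pi\in\widehat{\Gamma}_\sigma$, the induced representation of $\Gamma$ and
evaluation on the orbit of the barycentre of $\sigma$ form a covariant pair. This
pair represents $J$ by compact operators, and so defines
$\eta_{\sigma,\pi}\in K^0(J)=KK(J,\C)$. We call a projection $z\in\C[F]$
{\it invariant} if it commutes with $\Gamma$. Such a projection is central in $\T$,
since $F$ acts trivially on $\overline{Z}$.

\begin{lemma}\label{dual}
There are isomorphisms $\mu:K^i(J)\to K_i(\T)$ for $i=0,1$ such that
$\mu(\eta_{\sigma,\pi})=[p_\pi]$, and $\mu(K^i(zJ))=K_i(z\T)$ for every invariant
projection $z$.
\end{lemma}
{\it Proof.}
Since $\Gamma$ is discrete and $J$ is also the full crossed product, we have
$K^i(J)=KK_i^\Gamma(C_0(Z),\C)=K_i^{\rm top}(\Gamma)$. Conjugation of coefficients
is a conjugate-linear automorphism $a\mapsto\bar a$ of $\Cr(\Gamma)$. Let $\mu$ be
the assembly map followed by the induced automorphism of $K_i(\Cr(\Gamma))$.

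Recall from \cite{bch} that the assembly map sends a cycle on a Hilbert space
$\mathcal{H}$, with unitary representation $U$, to a cycle on a completion of
$C_c(Z)\mathcal{H}$. The right module structure is $\zeta\cdot g=U_g^{-1}\zeta$.
The linear map $g\mapsto g^{-1}$ sends each projection $p\in\C[\Gamma]$ to
$\bar p$. For $\eta_{\sigma,\pi}$, the left module $C_c(Z)\mathcal{H}$ is
$\C[\Gamma]p_\pi$. So the completed right module is $\bar p_\pi\Cr(\Gamma)$, and
$\mu(\eta_{\sigma,\pi})=[p_\pi]$.

A class in $K^i(zJ)$ has a cycle with $U(z)=1$. Then $\bar z$ acts as the identity
on the right module, and thus $\mu(K^i(zJ))\subset K_i(z\T)$. The same holds for
$1-z$, so the inclusion is an equality. \hfill $\Box$

\begin{lemma}\label{class}
In $KK(J,\T)$ we have
$$[j]=\sum_\sigma(-1)^{\dim\sigma}\sum_{\pi\in\widehat{\Gamma}_\sigma}
[p_\pi]\circ\eta_{\sigma,\pi}.$$
\end{lemma}
{\it Proof.}
We apply descent to Theorem \ref{euler}. Put $H=\Gamma_\sigma$. The descent of
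$[\xi_\sigma]$ is the composite
$$J\to C_0(\Gamma/H)\rtimes_r\Gamma\to\mathcal{K}(l^2(\Gamma/H))\otimes\Cr(\Gamma),$$
where the second map sends $fg$ to $fU_g\otimes g$ and $U$ is the quasi-regular
representation. The corner of the middle algebra at the coset $H$ is full and is
isomorphic to $\Cr(H)$. On this corner, the second map is the inclusion
$\Cr(H)\subset\Cr(\Gamma)$ tensored with a projection of rank one. Since $\Cr(H)$
is a direct sum of matrix algebras, its identity class is
$\sum_\pi[p_\pi]\circ[\pi]$. Inserting this expression gives
$\sum_\pi[p_\pi]\circ\eta_{\sigma,\pi}$. \hfill $\Box$

\medskip

We can now compute the $K$-groups.

\begin{theorem}\label{main}
Let $\Gamma$ be a non-elementary hyperbolic group, and write
$K_1(\Cr(\Gamma))\simeq\Z^b\oplus B$ with $B$ finite. Then
\begin{eqnarray*}
K_0(\OG)&\simeq&\Coker M_\Gamma\oplus\Z^b,\\
K_1(\OG)&\simeq&\Ker M_\Gamma\oplus\Z^b\oplus B\oplus B.
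\end{eqnarray*}
If $v\in\Z^n$ represents an element of $K_0(\Cr(\Gamma))$, for instance $[1]$, then
the image of this element in $K_0(\OG)$ is the class of $(v,0)$ in
$\Coker M_\Gamma$.
\end{theorem}
{\it Proof.}
We work in the triangulated category $KK$ (see \cite{mn}), with suspension $\Sigma$
and $\Sigma^2\simeq{\rm id}$. Integer matrices are regarded as morphisms between
the algebras $\C^k$. The extension (1) is semisplit, so $\OG$ is a cone of $[j]$.

We first split $J$ and $\T$. Define $T_R$ and $J_R$ by exact triangles
$$\C^m\stackrel{R}{\longrightarrow}\C^n\stackrel{q}{\longrightarrow}T_R\to\Sigma\C^m,
\qquad
J_R\stackrel{i}{\longrightarrow}\C^n\stackrel{R^t}{\longrightarrow}\C^m\to\Sigma J_R.$$
Since $R$ is injective, $K_0(T_R)=K^0(J_R)=\Coker R$ and $K_1(T_R)=K^1(J_R)=0$. The
generators $x_k$ define a morphism $x:\C^n\to\T$ with $xR=0$. The classes
$\mu^{-1}(x_k)$ define $y:J\to\C^n$ with $R^ty=0$. Hence
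$$x=\alpha q,\qquad y=i\beta$$
for some $\alpha:T_R\to\T$ and $\beta:J\to J_R$. Here $\alpha$ is an isomorphism on
$K_0$, and $\beta$ is an isomorphism on $K^0$. Choose an injective matrix $S$
presenting $K_1(\T)$. In the same way we get $\alpha':\Sigma T_S\to\T$ and
$\beta':J\to\Sigma J_S$, which are isomorphisms on $K_1$ and $K^1$ respectively.
Then
$$(\alpha,\alpha'):T_R\oplus\Sigma T_S\to\T,\qquad
\binom{\beta}{\beta'}:J\to J_R\oplus\Sigma J_S$$
are $KK$-equivalences. For the first, this follows from the UCT. The cone of the
second has finitely generated $K$-groups and trivial $K$-homology. By the UCT,
${\rm Hom}(\cdot,\Z)$ and ${\rm Ext}(\cdot,\Z)$ vanish on these $K$-groups. So they
are zero, and the cone is trivial.

The map $(a,a')\mapsto a\circ\mu^{-1}(a')$ from $K_0(\T)\times K_0(\T)$ to
$KK(J,\T)$ is bilinear. By Lemmas \ref{dual} and \ref{class}, it sends
$\eps(\Gamma)$ to $[j]$. Therefore
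$$[j]=xEy=\alpha\,(qEi)\,\beta.$$
Under the two equivalences, $[j]$ thus becomes the direct sum of $qEi:J_R\to T_R$
and the zero morphism $\Sigma J_S\to\Sigma T_S$. It follows that
$$\OG\simeq\cone(qEi)\oplus\Sigma T_S\oplus J_S\quad\mbox{in}\ KK,\eqno(2)$$
compatibly with the maps from $T_R$. The last two summands have the $K$-groups
$$\begin{array}{ll}
K_0(\Sigma T_S)=0,&K_1(\Sigma T_S)=\Coker S\simeq\Z^b\oplus B,\\
K_0(J_S)=\Ker S^t\simeq\Z^b,&K_1(J_S)=\Coker S^t\simeq B.
\end{array}$$

It remains to identify $\cone(qEi)$. Apply the octahedral axiom to the inclusion
$\C^m\to\C^n\oplus\C^m$ followed by $M_\Gamma$. The cone of the inclusion is $\C^n$,
and the cone of the composite $\binom{R}{0}$ is $T_R\oplus\C^m$. We obtain an exact
triangle
$$\C^n\stackrel{h}{\longrightarrow}T_R\oplus\C^m\to\cone(M_\Gamma)\to\Sigma\C^n$$
with $h\circ{\rm pr}_1=(q\oplus1)M_\Gamma$. This forces $h=\binom{qE}{R^t}$. Apply
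the axiom again to $h$ followed by ${\rm pr}_2$. The fibres of
${\rm pr}_2\circ h=R^t$ and of ${\rm pr}_2$ are $J_R$ and $T_R$. So there is an
exact triangle
$$J_R\stackrel{k}{\longrightarrow}T_R\to\cone(M_\Gamma)\to\Sigma J_R$$
with $\binom{k}{0}=hi$, that is, $k=qEi$. Hence
$\cone(qEi)\simeq\cone(M_\Gamma)$, which has $K_0=\Coker M_\Gamma$ and
$K_1=\Ker M_\Gamma$. By commutativity of the two octahedra, the composite
$\C^n\to T_R\to\cone(M_\Gamma)$ is the restriction to $\C^n$ of the canonical map
from $\C^n\oplus\C^m$. Together with (2), this proves all the assertions.
\hfill $\Box$

\begin{corollary}\label{double}
The groups $K_0(\OG)$ and $K_1(\OG)$ are finitely generated of equal rank, and
$$\Tor K_1(\OG)\simeq\Tor K_1(\Cr(\Gamma))\oplus\Tor K_1(\Cr(\Gamma)).$$
\end{corollary}
{\it Proof.}
The matrix $M_\Gamma$ is square, and its kernel is free. \hfill $\Box$

\medskip

For example, $K_1(\mathcal{O}_n\otimes\mathcal{O}_n)=\Z/(n-1)$, so this algebra is
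not stably isomorphic to any $\OG$ when $3\leq n<\infty$. In contrast, matrix
algebras over $\mathcal{O}_{q^2}\otimes\mathcal{O}_{q^2}$ do arise from boundaries
of Euclidean buildings \cite{rob2}.

\begin{corollary}\label{free}
Suppose that $\Gamma$ is torsion-free. Let $\chi$ be its Euler characteristic,
$\beta$ the sum of its Betti numbers in positive degrees, and
$B_i=\Tor K_i(B\Gamma)$. Then
$$K_0(\OG)\simeq\Z/\chi\Z\oplus\Z^\beta\oplus B_0\oplus B_0,\qquad
K_1(\OG)\simeq\Z^{\beta'}\oplus B_1\oplus B_1,$$
where $[1]=(1,0,0,0)$, and $\beta'=\beta$ if $\chi\ne0$ and $\beta'=\beta+1$ if
$\chi=0$. Two such groups have isomorphic algebras $\OG$ if and only if they have
the same $(|\chi|,\beta,B_0,B_1)$.
\end{corollary}
{\it Proof.}
We have $K_0(\Cr(\Gamma))=\Z[1]\oplus\widetilde{K}_0(B\Gamma)$ and
$\eps(\Gamma)=\chi[1]^2$. If $R_0$ is an injective matrix presenting
$\widetilde{K}_0(B\Gamma)$, then
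$$M_\Gamma=(\chi)\oplus\begin{pmatrix}0&R_0\\R_0^t&0\end{pmatrix},\qquad
\Coker M_\Gamma\simeq\Z/\chi\Z\oplus\widetilde{K}_0(B\Gamma)\oplus B_0.$$
The ranks of $\widetilde{K}_0(B\Gamma)$ and $K_1(B\Gamma)$ add up to $\beta$, so
Theorem \ref{main} gives the formulae. The four invariants can be recovered from
the order of $[1]$, the group $K_0/\Z[1]$ and the group $\Tor K_1$. Since $\OG$ is a
Kirchberg algebra (\cite{ana}, \cite{ls}, or Proposition \ref{simple} below),
Theorem \ref{kp} applies. \hfill $\Box$

\medskip

{\bf Examples \quad} Let $\Gamma$ be the fundamental group of a closed orientable
hyperbolic $3$-manifold $W$. Then $\chi=0$, $\beta=2b_1(W)+1$, $B_0=0$ and
$B_1=\Tor H_1(W)$ by \cite[Section 2]{gk}. Thus $H_1(W)$ is a complete invariant of
$\OG$ in this class. This removes the hypothesis on torsion from the computation
in \cite{gk}.

For groups with torsion, the blocks $E$ and $R$ can interact. Let
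$V=\Z/2\times\Z/2$, let $C_1,C_2,C_3$ be its subgroups of order two, and put
$u=[1]=\eps$-argument of the trivial group, so that $\eps(\{e\})=u^2$. The
representations induced from characters of the $C_i$ are the six sums of two
distinct characters of $V$. Hence
$$\eps(C_1)+\eps(C_2)+\eps(C_3)=2\eps(V)+\eps(\{e\}).\eqno(3)$$
Let $\Gamma$ be given by the graph of groups with two vertex groups $V$ and $V'=V$,
joined by three edges with groups $C_1,C_2,C_3$. By Theorem \ref{tree},
$K_1(\Cr(\Gamma))=\Z^2$ and $K_0(\Cr(\Gamma))=R(V)\oplus\Z/2$. The element $\theta$
of order two equals $\psi'-\psi$ for every character $\psi$ of $V$. By (3),
$\eps(\Gamma)=-u^2+u\odot\theta$, and so
$$M_\Gamma=0_3\oplus\begin{pmatrix}-1&1&0\\1&0&2\\0&2&0\end{pmatrix}.$$
Therefore $K_0(\OG)\simeq\Z^5\oplus\Z/4$. The image of $K_0(\Cr(\Gamma))$ meets
$\Z/4$ in the subgroup of order two, so the Gysin sequence does not split here.

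\section{Cuntz-Krieger-Pimsner structure of $\OG$}

When $F=\{e\}$, simplicity and pure infiniteness of $\OG$ go back to \cite{ana} and
\cite{ls}. We adapt the argument of \cite{ls} to allow a finite normal subgroup,
as occurs in $SL(2,\Z)$.

\begin{lemma}\label{dyn}
{\rm (i)} If $g\notin F$, then the fixed set of $g$ in $\partial\Gamma$ has empty
interior.

{\rm (ii)} For each non-empty open set $U\subset\partial\Gamma$, there are an
isometry $s\in\OG$ commuting with $\C[F]$ and a continuous function $0\leq f\leq1$
supported in $U$ such that $fs=s$.
\end{lemma}
{\it Proof.}
(i) Suppose that $g$ fixes a non-empty open set pointwise, and choose $h$ with
$h^-$ in this set. Each point other than $h^+$ is fixed by $h^ngh^{-n}$ for all
large $n$. The stabilizer of three distinct points is finite, so one of these
conjugates occurs for infinitely many $n$. It fixes every point, and hence
$g\in F$.

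(ii) Take disjoint non-empty open sets $U_1,U_2\subset U$, and elements $h_1,h_2$
with $h_i^+\in U_i$ and $h_1^-\ne h_2^-$. Choose continuous functions
$\phi_i\geq0$ vanishing near $h_i^-$, with $\phi_1^2+\phi_2^2=1$. A suitable power
$g_i$ of $h_i$ centralizes $F$ and maps the support of $\phi_i$ into $U_i$. Then
$s=g_1\phi_1+g_2\phi_2$ is an isometry commuting with $\C[F]$. Take $f$ equal to
$1$ on the two translated supports. \hfill $\Box$

\begin{proposition}\label{simple}
If $z$ is a minimal non-zero invariant projection, then $z\OG$ is a unital
Kirchberg algebra satisfying the UCT. The algebra $\OG$ is the direct sum of these
finitely many algebras.
\end{proposition}
{\it Proof.}
The minimal invariant projections are central and add up to $1$. Nuclearity and
the UCT pass to direct summands. Since $z\OG\ne\C z$, it suffices to find, for each
non-zero positive $a\in z\OG$, an element $w\in z\OG$ such that $w^\ast aw$ is
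invertible in $z\OG$.

Let $\Phi$ be the faithful conditional expectation onto
$C(\partial\Gamma)\rtimes F=C(\partial\Gamma,\C[F])$. We may assume that
$\|\Phi(a)\|=1$. Then $\Phi(a)(\omega)p=p$ for some point $\omega$ and some minimal
projection $p\leq z$ of $\C[F]$. Choose a finite sum $c=\sum c_gg$ with
$\|a-c\|<1/4$. By Lemma \ref{dyn} (i), there is a non-empty open set $U$ on which
$\|p\Phi(a)(\cdot)p-p\|<1/4$, and such that $gU\cap U=\emptyset$ whenever
$g\notin F$ and $c_g\ne0$.

By minimality of $z$, the group $\Gamma$ permutes the simple summands of $z\C[F]$
transitively. Hence $z=\sum_{k=1}^Nv_k^\ast v_k$ for some $v_k\in\C[\Gamma]$ with
$v_kv_k^\ast=p$. Apply Lemma \ref{dyn} (ii) to $N$ disjoint open subsets of $U$ to
obtain $s_k$ and $f_k$. Put $f=\sum f_k$ and $w=\sum s_kv_k$. Then
$$w^\ast w=z,\qquad fw=pw=w,\qquad fcf=f\Phi(c)f.$$
Therefore
$$\|w^\ast aw-z\|\leq\|a-c\|+\|\Phi(c-a)\|+\|f(p\Phi(a)p-p)f\|<1,$$
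as required. \hfill $\Box$

\begin{theorem}\label{ckp}
For a non-elementary hyperbolic group $\Gamma$, the following are equivalent:

{\rm (i)} $\OG$ is isomorphic to a Cuntz-Krieger algebra;

{\rm (ii)} $\OG$ is isomorphic to a Cuntz-Krieger-Pimsner algebra over a
finite-dimensional $C^\ast$-algebra;

{\rm (iii)} $K_1(\Cr(\Gamma))$ is torsion-free.
\end{theorem}
{\it Proof.}
We noted in Section 2 that (i) implies (ii), and that (ii) makes $K_1(\OG)$
torsion-free. So (ii) implies (iii) by Corollary \ref{double}.

Assume (iii), and let $z$ be a minimal invariant projection. By Corollary
\ref{double}, $K_\ast(z\OG)$ is finitely generated and $K_1(z\OG)$ is torsion-free.
By Lemma \ref{dual} and the UCT,
$$\rank K_i(zJ)=\rank K^i(zJ)=\rank K_i(z\T)\qquad(i=0,1).$$
The six-term sequence for $zJ\subset z\T$ then shows that $K_0(z\OG)$ and
$K_1(z\OG)$ have equal rank. By Proposition \ref{simple} and Theorem \ref{kp},
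$z\OG$ is a Cuntz-Krieger algebra. The direct sum of the corresponding matrices
gives $\OG$. \hfill $\Box$

\medskip

{\bf Remark \quad} Condition (iii) holds for every virtually free hyperbolic group
by Theorem \ref{tree}, and hence for the groups of \cite{oka}. It holds for
hyperbolic right-angled Coxeter groups, since they have $K_1(\Cr(\Gamma))=0$
\cite{san}. Such groups exist in every dimension \cite{js}. If $\Gamma$ has a
two-dimensional classifying complex, (iii) says that the abelianization is
torsion-free. Thus it fails for closed non-orientable surfaces. When $F=\{e\}$,
Theorem \ref{ckp} can also be deduced from the results of \cite{em} and Theorem
\ref{kp}, since it does not require solving an extension problem.

\section{The range of the $K$-groups}

In this section we prove the following converse of Corollary \ref{double}.

\begin{theorem}\label{range}
Let $K$ be a finitely generated abelian group, $w\in K$, and $B$ a finite abelian
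group. For every sufficiently large integer $r$, there is a non-elementary
hyperbolic group $\Gamma$ such that $\OG$ is a Kirchberg algebra and
$$(K_0(\OG),[1])\simeq(K\oplus\Z^r,(w,0)),\qquad
K_1(\OG)\simeq\Z^{r+\rank K}\oplus B\oplus B.$$
\end{theorem}

By Corollary \ref{free}, torsion-free groups do not suffice. Lemma \ref{move} lets
us add tensors $\pm\eps(H)$ to $\eps(\Gamma)$, so we need to know that these
tensors produce all cokernels. This takes two lemmas. For a group $G$, let $D(G)$
be the additive group generated by the tensors $\eps(H)$ of its finite subgroups.
We write $u=[1]$, so that $u^2=\eps(\{e\})\in D(G)$.

\begin{lemma}\label{affine}
Let $q$ be a prime power or $1$. There are a finite group $G_q$ and $y\in R(G_q)$
such that $u,y$ are part of a basis of $R(G_q)$ and $qy^2+u\odot y\in D(G_q)$.
\end{lemma}
{\it Proof.}
For $q>1$, let $G_q=\mathbb{F}_q\rtimes T$ with $T=\mathbb{F}_q^\times$. Its
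irreducible representations are the $q-1$ characters $\psi$ of $T$ and one more
representation $\rho$, of dimension $q-1$. We have
${\rm Ind}_T^{G_q}\psi=\psi+\rho$ and $\sum\psi=u-(q-1)\rho$. So $u,\rho$ are part
of a basis, and
$$\eps(G_q)-\eps(T)=\rho^2-\Big(\sum\psi\Big)\odot\rho-(q-1)\rho^2
=q\rho^2-u\odot\rho.$$
We take $y=-\rho$. The element $x_q=u+qy=\sum\psi-\rho$ then satisfies
$x_q^2=u^2+q(qy^2+u\odot y)\in D(G_q)$.

For $q=1$, let $G_1=G_2\times G_3$, and let $x$ be the outer product of $x_2$ and
$x_3$. Since $\eps(H\times H')$ is the outer product of $\eps(H)$ and $\eps(H')$,
we have $x^2\in D(G_1)$. The coefficients of the trivial representation and of
$\rho\times\rho$ are $(1,2)$ in $u$ and $(1,1)$ in $x$. These vectors have
determinant $-1$, so $u,x$ are part of a basis. Now $y=x-u$ satisfies
$y^2+u\odot y=x^2-u^2\in D(G_1)$. \hfill $\Box$

\begin{lemma}\label{arith}
Let $K$ be a finitely generated abelian group and $w\in K$, with $K/\Z w$ finite.
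There are integers $c,c_1,\ldots,c_N$ and numbers $q_1,\ldots,q_N$, each a prime
power or $1$, such that the tensor
$$\eps=cu^2+\sum_{j=1}^Nc_j(q_jy_j^2+u\odot y_j)$$
on the free abelian group with basis $u,y_1,\ldots,y_N$ satisfies
$(\Coker\eps,u)\simeq(K,w)$.
\end{lemma}
{\it Proof.}
Put $x_j=u+q_jy_j$. We construct $\eps$ in the form $tu^2+\sum_jt_jx_j^2$ with
rational coefficients. This has the required shape provided that
$$t_jq_j\in\Z\quad\mbox{for all}\ j,\qquad t+\sum_jt_j\in\Z.\eqno(4)$$
Let $\Pi$ be the set of primes dividing $|K/\Z w|\cdot|\Tor K|$. Each term
$t_jx_j^2$ will belong to one $p\in\Pi$, and $q_j$ and $|t_j|$ will be powers of
$p$ with integer exponents.

Fix $p\in\Pi$, which we suppress from the notation, and let $\nu$ be the $p$-adic
valuation. By Lemma \ref{pairs} (i), the localization $(K_{(p)},w)$ is the direct
sum of pairs
$$(\Z/p^{k_j+o_j},p^{k_j})\qquad(1\leq j\leq s),$$
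of one pair $(\Z_{(p)},p^{k_{s+1}})$ if $w$ has infinite order, and of some pairs
$(\Z/p^n,0)$. Here $s\geq0$, $0\leq k_1<k_2<\cdots$ and $1\leq o_1<\cdots<o_s$. Put
$a_0=0$, and for $1\leq j\leq s$ put $d_j=o_j-k_j$ and
$$a_j=\left\{\begin{array}{ll}
d_j-1&\mbox{if}\ p=2\ \mbox{and}\ d_j=a_{j-1},\\
\max\{a_{j-1},d_j\}&\mbox{otherwise},
\end{array}\right.$$
$$m_j=o_j-a_j,\qquad l_j=a_{j-1}+a_j-d_j.$$
By induction, $-k_j\leq d_j-1\leq a_j\leq o_j$. Hence
$$0\leq m_j\leq k_j+1,\qquad l_j+m_j=a_{j-1}+k_j\geq0.\eqno(5)$$

We now choose the coefficients. If $w$ has finite order, let $t$ be the product of
the numbers $p^{a_s}$ over all $p\in\Pi$, and put $e_s=t$ and $u_s=u$. If $w$ has
infinite order, let $t=0$. In that case, introduce for each $p$ a term with
$q_{s+1}=p^{k_{s+1}}$ and $t_{s+1}=p^{a_s}$, and put $e_s=t_{s+1}$ and
$u_s=x_{s+1}$. In both cases $\nu(e_s)=a_s$.

For $j=s,\ldots,1$, introduce a term with $q_j=p^{m_j}$ and $t_j=\pm p^{l_j}$. We
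choose the sign so that $e_{j-1}=e_j+t_j$ satisfies $\nu(e_{j-1})=a_{j-1}$. Given
$\nu(e_j)=a_j$, this is possible for the following reasons.
\begin{itemize}
\item If $d_j<a_{j-1}$, then $l_j>a_j=a_{j-1}$, and either sign works.
\item If $d_j>a_{j-1}$, then $l_j=a_{j-1}<a_j$, and either sign works.
\item If $d_j=a_{j-1}$, then $l_j=a_j$. For odd $p$, some sign gives valuation
$a_j=a_{j-1}$. For $p=2$, some sign gives valuation $a_j+1=a_{j-1}$, since one of
the two neighbours of an odd number is $2$ modulo $4$.
\end{itemize}
Lastly, for each pair $(\Z/p^n,0)$ introduce a term with $q_j=1$ and $t_j=p^n$.

The first condition in (4) follows from (5) and from $a_s+k_{s+1}\geq0$. The sum
in the second condition is integral at the primes outside $\Pi$. At $p\in\Pi$, it
differs from the unit $e_0$ by $p$-integral terms. Thus (4) holds.

By Lemma \ref{pairs} (ii), it remains to compute $(\Coker\eps,u)$ over $\Z_{(p)}$
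for every prime $p$. Whenever $q_j$ is a unit, we may replace the basis vector
$y_j$ by $x_j$. In this way the terms belonging to other primes split off with
zero cokernel, and the terms introduced last split off as the pairs $(\Z/p^n,0)$.
If $p\notin\Pi$, only $tu^2$ is left. It gives $(0,0)$ or $(\Z_{(p)},1)$, according
as $w$ has finite or infinite order, and this is $(K_{(p)},w)$.

If $p\in\Pi$, what is left is $\eps'=e_su_s^2+\sum_{j=1}^st_jx_j^2$. For
$j=s,\ldots,1$, define
$$z_j=\frac{x_j-u_j}{q_j},\qquad b_j=\frac{t_jq_j}{e_{j-1}},\qquad
u_{j-1}=u_j+b_jz_j.$$
If $w$ has infinite order, also put $z_{s+1}=y_{s+1}$ and $b_{s+1}=q_{s+1}$. Then
$\nu(b_j)=k_j$ by (5), and
$$u_j=u+\sum_{i>j}b_iz_i,\qquad z_j=y_j-\sum_{i>j}\frac{b_i}{q_j}z_i.$$
For $i>j$ we have $k_i\geq k_j+1\geq m_j$, so these coefficients lie in
$\Z_{(p)}$. Hence $u_0,z_1,z_2,\ldots$ is a basis of the $\Z_{(p)}$-module spanned
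by $u$ and the remaining $y_j$. Substituting $x_j=u_j+q_jz_j$ gives
$$e_ju_j^2+t_jx_j^2=e_{j-1}u_{j-1}^2+e_jq_jb_jz_j^2,$$
and therefore
$$\eps'=e_0u_0^2+\sum_{j=1}^se_jq_jb_jz_j^2.$$
Here $e_0$ is a unit, and $\nu(e_jq_jb_j)=a_j+m_j+k_j=o_j+k_j$. So the cokernel is
$\bigoplus_{j\leq s}\Z/p^{k_j+o_j}$, together with $\Z_{(p)}z_{s+1}$ if $w$ has
infinite order. The element $u=u_0-\sum_jb_jz_j$ has coordinates $p^{k_j}$ up to
units. This gives $(K_{(p)},w)$. \hfill $\Box$

\medskip

{\it Proof of Theorem \ref{range}.}
After splitting a free summand off $K$, we may assume that $K/\Z w$ is finite. Take
$\eps$ and $q_1,\ldots,q_N$ from Lemma \ref{arith}, and put
$$\Gamma_0=V\ast G_{q_1}\ast\cdots\ast G_{q_N},\qquad V=\Z/2\times\Z/2.$$
By Theorem \ref{tree}, $K_1(\Cr(\Gamma_0))=0$, and $K_0(\Cr(\Gamma_0))$ is the
direct sum of the representation rings of the factors with their elements $u$
identified. It is free, and $u$ together with the elements $y_j\in R(G_{q_j})$ of
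Lemma \ref{affine} is part of a basis. So we may regard $\eps$ as a tensor on this
group. Both $\eps$ and $\eps(\Gamma_0)$ lie in $D(\Gamma_0)$, and hence
$\eps-\eps(\Gamma_0)$ is a finite sum of tensors $\pm\eps(H)$.

By Lemma \ref{small}, there is a two-dimensional hyperbolic group $\Lambda_+$ with
$H_1=0$ and $H_2=\Z$. Lemma \ref{move} with $\Lambda=\Lambda_+$ adds $\eps(H)$, and
with $\Lambda=\Z$ it subtracts $\eps(H)$. Each step adds a summand
$\Z^{|\widehat{H}|}$ to one of the $K$-groups. After finitely many steps we reach a
hyperbolic group $\Gamma_1\supset\Gamma_0$ with $\eps(\Gamma_1)=\eps$. Both groups
$K_i(\Cr(\Gamma_1))$ are free, and $u,y_1,\ldots,y_N$ is still part of a basis. Let
$r_1$ be the sum of their ranks.

Perform six more steps: add $\eps(V)$ twice, add $\eps(\{e\})$, and subtract
$\eps(C_1)$, $\eps(C_2)$ and $\eps(C_3)$. By (3), the resulting group $\Gamma_2$ has
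the same properties as $\Gamma_1$. The sum of its ranks is
$r_2=r_1+8+1+6=r_1+15$.

For $k\geq1$, Lemma \ref{small} gives a group $\Lambda_k$ with $H_1=B\oplus\Z^k$
and $H_2=\Z^k$. Let $\Gamma=\Gamma_i\ast\Lambda_k$ with $i=1$ or $2$. This free
product is non-elementary and has no non-trivial finite normal subgroup. So $\OG$
is a Kirchberg algebra by Proposition \ref{simple}. Since $\chi(\Lambda_k)=1$,
Lemma \ref{move} shows that $\eps(\Gamma)=\eps$, that $K_0(\Cr(\Gamma))$ is free,
and that $\Tor K_1(\Cr(\Gamma))=B$. Thus $M_\Gamma$ is the direct sum of the matrix
of $\eps$ and a zero matrix. Theorem \ref{main} gives the stated invariants with
$$r=r_i+2k-(N+1).$$
As $r_1$ and $r_2$ have opposite parity, every large $r$ is obtained. \hfill $\Box$

\medskip

The theorem does not hold for all $r\geq0$, even for Cuntz-Krieger algebras.

\begin{proposition}
There is no non-elementary hyperbolic group $\Gamma$ such that $K_0(\OG)$ has rank
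one and $[1]$ generates an infinite cyclic direct summand.
\end{proposition}
{\it Proof.}
Homomorphisms $\Coker M_\Gamma\to\mathbb{R}$ correspond to real vectors
$(\phi,\psi)$ with $R^t\phi=0$ and $E\phi+R\psi=0$. By Theorem \ref{main}, a
homomorphism $\phi:K_0(\Cr(\Gamma))\to\mathbb{R}$ therefore factors through
$K_0(\OG)$ if and only if $(\phi\otimes1)\eps(\Gamma)=0$ in
$\mathbb{R}\otimes K_0(\Cr(\Gamma))$.

For the canonical trace $\tau$ and a finite subgroup $H$, we have
$\tau(p_\pi)=\dim\pi/|H|$, and so $(\tau\otimes1)\eps(H)=[1]/|H|$. Hence
$$(\tau\otimes1)\eps(\Gamma)=\chi[1],\qquad
\chi=\sum_\sigma\frac{(-1)^{\dim\sigma}}{|\Gamma_\sigma|}.$$
Suppose that $K_0(\OG)$ has rank one and that $\phi:K_0(\OG)\to\Z$ satisfies
$\phi([1])=1$. Since $\eps(\Gamma)$ is symmetric,
$\chi=(\tau\otimes\phi)\eps(\Gamma)=0$. So $\tau$ also factors through $K_0(\OG)$,
and it agrees with $\phi$ because the rank is one. Thus $1/|H|$ is an integer for
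every finite subgroup $H$, and $\Gamma$ is torsion-free. Now $\chi=0$ forces
$\beta\geq1$ in Corollary \ref{free}, and the rank is $1+\beta\geq2$. This is a
contradiction. \hfill $\Box$

\medskip

{\bf Remark \quad} The lower bound for $r$ given by our proof depends on $(K,w)$,
but not on $B$. We do not know whether one bound works for all $(K,w)$.

\section{Appendix}

{\bf Small cancellation groups \quad} The following construction is standard. The
use of long tails is in the spirit of Rips \cite{rip}.

\begin{lemma}\label{small}
For every finitely generated abelian group $A$ and every $l\geq0$, there is a
hyperbolic group $\Lambda$ with a finite two-dimensional classifying complex such
that $H_1(\Lambda)\simeq A$ and $H_2(\Lambda)\simeq\Z^l$.
\end{lemma}
{\it Proof.}
Take generators $a,b$ and one further generator $c_j$ for each cyclic summand of
$A$. Let $w_1,w_2,\ldots$ be the list consisting of $a$, $b^{-1}$, a word
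$c_j^{n_j}$ for each finite summand $\Z/n_j$, and $l$ empty words. For a large
integer $N$, take the relators
$$r_i=w_i\prod_{k=iN+1}^{iN+N}a^kb^ka^{-k}b^{-k}.$$
They are cyclically reduced, and their exponent sums are those of the $w_i$. So the
presentation complex has the required homology.

For each exponent $k$ above, each of the words $ab^{\pm k}a^{-1}$ occurs exactly
once among all the cyclic words $r_i^{\pm1}$. Hence no relator is a proper power,
and no piece contains such a word. Pieces therefore have length $O(N)$, while
$|r_i|\geq4N^2$. For large $N$ the presentation satisfies $C'(1/6)$. Its complex is
then aspherical \cite{lsc}, and the group is hyperbolic \cite{gph}. \hfill $\Box$

\medskip

{\bf Abelian groups with a marked element \quad} We record two elementary facts.
The first is the usual normal form by heights.

\begin{lemma}\label{pairs}
{\rm (i)} A finitely generated $\Z_{(p)}$-module with a marked element is a direct
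sum of a pair $(L,0)$ and pairs $(\Z_{(p)}/p^{k_j+o_j},p^{k_j})$, where
$0\leq k_1<k_2<\cdots$ and $1\leq o_1<o_2<\cdots$. The last $o_j$ may be $\infty$,
and $p^\infty$ means $0$.

{\rm (ii)} Let $K$ and $K'$ be finitely generated abelian groups with $K/\Z w$
finite. If $(K_{(p)},w)\simeq(K'_{(p)},w')$ for every prime $p$, then
$(K,w)\simeq(K',w')$.
\end{lemma}
{\it Proof.}
(i) Decompose the module into cyclic summands, with generators chosen so that each
non-zero coordinate is a power $p^{k_j}$. Let $p^{o_j}$ be the order of this
coordinate, with $o_j=\infty$ in a free summand. Suppose that $k_i\leq k_j$ and
$o_i\geq o_j$ for some $i\ne j$. Then $1\mapsto p^{k_j-k_i}$ defines a homomorphism
from the $i$-th summand to the $j$-th. Subtracting it from the identity gives an
automorphism which makes the $j$-th coordinate zero. We repeat this until no such
$i,j$ remain.

(ii) If $K$ is finite, use the primary decomposition. Otherwise write
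$K=\Z\oplus T$ and $w=(d,v)$, with $T$ finite and $d>0$, and similarly for $K'$.
The isomorphism at $p$ has the form
$(x,y)\mapsto(\alpha_px,\,x\beta_p+\gamma_py)$. Here $\alpha_p$ is a unit,
$\beta_p\in T'_{(p)}$, and $\gamma_p:T_{(p)}\to T'_{(p)}$ is an isomorphism. Since
$\alpha_pd=d'$ for all $p$, we have $d=d'$. Then
$(x,y)\mapsto(x,\sum_p(x\beta_p+\gamma_py_p))$ is the required isomorphism.
\hfill $\Box$

\end{document}
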